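# Comment on "Solid-phase structures of the Dzugutov pair potential"

Claude

*Autonomous unpublished manuscript*

PACS No 61.50.Ah, 61.44.Br, 64.70.Kb

In 1997 J. Roth [1] argued that the dodecagonal quasicrystal found by Dzugutov [2] is not the ground state of Dzugutov's potential [3]. He proposed the sequence bcc, σ-phase, fcc with increasing density. Roth and Denton [4] then assigned all pressures $P>2.85$ (densities $\rho>1.057$) to fcc at $T=0$, and reported that hcp is less stable there. This Comment proves that the sequence is incomplete. For the original potential with its original parameters, two statements hold.

**(A)** *For $50\le P\le150$, an ideal hcp crystal has lower enthalpy than every fcc crystal. Hence fcc is not a ground state at these pressures.*

**(B)** *For $3.0\times10^4\le P\le3.1\times10^4$, the ideal hcp crystal with nearest-neighbour distance $\sqrt{0.55}$ has an enthalpy per atom more than $0.15$ below that of every Bravais lattice. Hence no Bravais lattice, whatever its shape or density, is a ground state at these pressures.*

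The proofs are analytic, and no simulation is used. The quoted numbers are values of elementary functions, in reduced units. Statement (B) relies on a theorem of Luo and Wei [5], stated below, while (A) does not.

Write the potential as $V=W+U$, with

$$W=5.82\,r^{-16}e^{-z},\qquad U=-7.4496\,e^{-z}+1.28\,e^{-\zeta},\qquad z=\frac{1.1}{1.87-r},\quad \zeta=\frac{0.27}{1.94-r}.$$

Each exponential vanishes beyond its cutoff. The shape of $V$ is known [4,6]. It falls to a minimum above $-0.582$ at $r=1.130$, crosses zero at $1.378$, rises to a maximum below $0.461$ at $1.628$, and falls to zero at $1.94$. Let $f,w,u$ denote $V,W,U$ as functions of $s=r^2$. The enthalpy per atom is $H=E+Pv$. For a lattice, $E$ is the sum of $f$ over the *pairs* $\pm y$ of nonzero lattice vectors.

Differentiation gives

$$-W'=W\Big(\frac{16}{r}+\frac{z^2}{1.1}\Big),\qquad U'=\frac{7.4496}{1.1}z^2e^{-z}-\frac{1.28}{0.27}\zeta^2e^{-\zeta}.\tag{1}$$

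The function $t^2e^{-t}$ rises up to $t=2$ and then falls. Therefore $-2.57\le U'\le3.67$, and $U'>0$ for $r\le1.13$.

Put $c=1.1$ and $t=1.87-r$. Then $W''/W=(16/r+c/t^2)^2+16/r^2-2c/t^3$. This is positive, because $c^2/t^4+32c/(rt^2)\ge2c/t^3$ by the AM–GM inequality. So $W$ is convex, and so is $w$, since $4sw''=W''-W'/r$.

We also need

$$u''\ge-3.75\qquad(r\ge0.69).\tag{2}$$

Indeed $U''=-(7.4496/1.21)h(z)+(1.28/0.0729)h(\zeta)$, where $h(t)=t^3(t-2)e^{-t}$ has its extrema at $3\pm\sqrt3$ and lies in $[-0.42,2.551]$. For $r\ge1.32$ this gives $U''\ge-23.1$. For $r\le1.32$ we have $z\le2$ and $\zeta<0.436$, so $U''\ge-1.48$. In both ranges $4su''=U''-U'/r$ yields (2).

Now compare fcc and ideal hcp with the same nearest-neighbour distance $d=\sqrt q$. Both have $v=d^3/\sqrt2$. The fcc lattice has $N_k=6,3,12,6,12,4$ pairs at $s=kq$ for $k=1,\dots,6$.

Close-packed layers that are $j$ apart have squared separation $2j^2q/3$. Their squared lateral offsets, in units of $q$, are:

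- $0,1,3,4,\dots$ with multiplicities $1,6,6,6,\dots$, if the layers are aligned;
- $\frac13,\frac43,\frac73,\frac{13}3,\dots$ with multiplicities $3,3,6,6,\dots$, if they are not.

Layers are aligned at $j=2$ in hcp and at $j=3$ in fcc. For $q\ge0.55$ we have $7q>1.94^2$, so $\Delta=H_{\rm hcp}-H_{\rm fcc}$ is exactly

$$\begin{aligned}\Delta={}&f(\tfrac83q)-3f(3q)+6f(\tfrac{11}3q)-3f(4q)-6f(5q)\\&+6f(\tfrac{17}3q)-f(6q)+3f(\tfrac{19}3q)+6f(\tfrac{20}3q).\end{aligned}\tag{3}$$

To prove (A), we first show that $\Delta<0$ for $0.96\le d\le1.045$. Only the first four terms of (3) survive there, and the fourth is not positive. The monotonicity of $V$ gives the following bounds.

| $d$ | $f(\frac83q)\le$ | $f(3q)\ge$ | $f(\frac{11}3q)\le$ | $\Delta<$ |
|---|---|---|---|---|
| $[0.96,\,1]$ | 0.461 | 0.3468 | 0.0902 | $-0.03$ |
| $[1,\,1.035]$ | 0.461 | 0.2047 | 0.0001 | $-0.15$ |
| $[1.035,\,1.045]$ | 0.419 | 0.1604 | 0 | $-0.06$ |

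It remains to show that the best fcc crystal has $d$ in this interval. Its enthalpy satisfies

$$H'(d)=\sum_kN_k\sqrt k\,V'(\sqrt k\,d)+3Pd^2/\sqrt2 .$$

We use (1), the convexity of $W$, and $50\le P\le150$.

- Let $d\le0.9$. By a packing bound, at most $\frac12(1+3.88/d)^3$ pairs are in range, and $U'$ adds at most $3.67\cdot1.94/d$ for each. Also $6W'\le-96W/d$. At $d=0.9$ this gives $H'\le-1077+593+258<0$. As $d$ decreases, the negative term grows at least like $d^{-17}$ and the others at most like $d^{-4}$.
- Let $0.9\le d\le0.96$. The four shells in range have $V'\le-57.12,\ 3.67,\ 1.44,\ 0$. Hence $H'\le-342.7+15.6+30.0+293.3<0$.
- Let $1.045\le d\le1.125$. The three shells in range have $V'\ge-10.06,\ 0,\ -2.57$. Hence $H'\ge-60.4-53.5+115.8>0$.
- Let $d\ge1.125$. The two remaining shells have $V'\ge-5.85,\ -2.6$. Hence $H'\ge-46.2+134>0$.

The optimal $d$ therefore lies in $[0.96,1.045]$, where hcp is lower. This proves (A). The table also shows that hcp has lower energy than fcc at every fixed density $1.24\le\rho\le1.59$.

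For (B), fix $q=0.55$ and let $F$ be the corresponding fcc lattice. Equation (3) and Table I give $\Delta<-0.87$. It thus suffices to prove, for every Bravais lattice $L$ and every $P$ in the stated range, that

$$H(L)>H(F)-0.68.\tag{4}$$

Let $\ell$ be the least squared length of a nonzero vector of $L$. If $\ell\le0.34$, the packing bound gives

$$H(L)\ge f(\ell)-0.291\,(1+2.76/\sqrt\ell)^3>13000,$$

whereas $H(F)<11000$. So assume $\ell>0.34$. Split off a Gaussian,

$$\Phi(s)=330\,e^{-12(s-q)},\qquad G=f-\Phi,\qquad S(L)=\sum_{\rm pairs}G .$$

Then $H(L)=S(L)+\sum\Phi+Pv$. We bound $\sum\Phi+Pv$ and $S(L)$ separately.

For the first, we use the theorem of Luo and Wei [5], which settles a conjecture of Sarnak and Strömbergsson [7]: *for every $\alpha>1$, fcc minimizes $\sum_{y\in L}e^{-\pi\alpha|y|^2}$ among three-dimensional lattices of unit cell volume.* Gauss's bound $v\ge\ell^{3/2}/\sqrt2$ gives $\alpha=12v^{2/3}/\pi>1$, so the theorem applies. Writing $v=t^{3/2}/\sqrt2$, we obtain

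$$\sum\Phi+Pv\ \ge\ \Theta(t):=\sum_kN_k\Phi(kt)+Pt^{3/2}/\sqrt2 .$$

The function $\Theta$ is convex, and $\Theta'(q)=-23792.6+0.786607\,P$ lies in $[-195,593]$. Moreover $\Theta''\ge864\,\Phi(t)>2.7\times10^5$ for $t\le q+0.004$, so the minimum lies in that range. Hence

$$\Theta(t)\ge\Theta(q)-\frac{593^2}{5.4\times10^5}>\Theta(q)-0.66 .$$

Since $H(F)=S(F)+\Theta(q)$, inequality (4) will follow from

$$S(L)>S(F)-0.02.\tag{5}$$

Table I gives $G(q)=-69.58$, $S(F)<6G(q)+2.11$ and $S(F)<-415.3$.

The proof of (5) begins with bounds on $G$. Put $\psi=\ln(w/\Phi)$, so that $w-\Phi=\Phi(e^\psi-1)$. On $[0.34,1.1]$,

$$\psi''=\frac8{s^2}-\frac{0.275\,(3r-1.87)}{r^3(1.87-r)^3}\ \ge\ \frac8{s^2}-0.9>0 .$$

Also $\psi'(0.48)<0$ and $\psi'(0.72)=0.268$. On this interval $u$ is increasing and exceeds $-2.2$.

On $[0.34,0.48]$ the difference $w-\Phi$ is positive and decreasing. Therefore

$$G\ge870\ \ (s\le0.42),\qquad G\ge179\ \ (s\le0.46),\qquad G\ge44.6\ \ (s\le0.48).\tag{6}$$

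For larger $s$, the function $G_*(t)=\inf_{s\ge t}G(s)$, which is never positive, satisfies:

| $t$ | 0.66 | 0.72 | 0.80 | 0.85 | 0.92 | 0.96 | 1.1 | 1.65 | 1.84 |
|---|---|---|---|---|---|---|---|---|---|
| $-G_*\le$ | 34.4 | 17.1 | 6.63 | 3.68 | 1.77 | 1.27 | 1.04 | 0.28 | 0.064 |

The last three entries follow from the shape of $V$, with $f(1.84)=-0.0636$. On $[0.72,1.1]$, $\psi$ increases, so $\Phi-w$ decreases as long as it is positive. This gives the entries for $0.72\le t\le0.96$. On $[0.66,0.72]$, the tangent to $\psi$ at $0.72$ gives $e^\psi>0.629$, and hence the first entry.

Near $q$, put $\xi=s-q$, $p(s)=G(s)-G(q)$ and $D=330-w(q)=67.79$. We claim that

$$p\ge G'(q)\xi+\kappa\xi^2,\qquad \kappa=\begin{cases}8000,&-0.07\le\xi\le0,\\ 2900,&0\le\xi\le0.11.\end{cases}\tag{7}$$

In these two ranges $\psi(s)-\psi(q)\ge\psi'(q)\xi+m\xi^2$, with $m=12.7$ and $m=11.2$ respectively. This holds because $(x-\ln(1+x))/x^2$ decreases and $z''\le0.9$. Using $e^x\ge1+x$, the increment of $w-\Phi$ from $q$ to $s$ is at least

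$$e^{-12\xi}\big[(w-\Phi)'(q)\,\xi+w(q)m\xi^2\big]+144D\xi^2\int_0^1\tau e^{-12\xi\tau}\,d\tau .$$

Here $(w-\Phi)'(q)=-6.7$ is negative, so dropping the factor $e^{-12\xi}$ from the linear term only lowers this bound. The coefficient of $\xi^2$ decreases with $\xi$. It exceeds $8200$ at $\xi=0$ in the first range and $2910$ at $\xi=0.11$ in the second. Adding $u$ by means of (2) proves (7). In particular $G\ge-69.59$ for all $s>0.34$.

Next we sort the vectors of $L$. By Selling reduction [8], $L$ is generated by $v_0,\dots,v_3$ with $\sum v_i=0$ and $v_i\cdot v_j\le0$ for $i\ne j$. The four pairs $\pm v_i$ and the three pairs $\pm(v_0+v_j)$ are shortest in the seven nonzero classes of $L/2L$. Call them Voronoi pairs. Their squared lengths $a_0,\dots,a_3$ and $b_1\le b_2\le b_3$ include $\ell$ and satisfy

$$a_0+a_1+a_2+a_3=b_1+b_2+b_3.\tag{8}$$

Every other pair has $s\ge2\ell$, by the parallelogram law. These pairs fall into three groups.

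- *Pairs with $s<4\ell$.* Such vectors lie outside $2L$ and in distinct classes modulo $4L$. Each nonzero class of $L/2L$ therefore contains at most four such pairs, and if it contains any, one is its Voronoi pair. So there are at most $21$ others.
- *Remaining pairs with $r<1.38$.* There are at most $62$, because such vectors lie in distinct classes modulo $5L$. There are none if $\ell>0.48$.
- *Remaining pairs with $r\ge1.38$.* They have $V\ge0$. Since $\Phi(1.38^2)<3\times10^{-5}$, the bound $\frac12(1+2r/\sqrt\ell)^3$ on the number of pairs within distance $r$ shows that their $\Phi$-sum is below $0.01$.

Consequently

$$S(L)\ge\sum_{\rm Voronoi}G+21\,G_*(2\ell)+62\,G_*(4\ell)-0.01,\tag{9}$$

where the term with $62$ is absent if $\ell>0.48$.

Suppose first that $\ell\le0.48$. Use (6) for the shortest pair and $G\ge-69.59$ for the other six. For $\ell$ in $(0.34,0.42]$, $(0.42,0.46]$ and $(0.46,0.48]$, inequality (9) gives $S(L)>-335$, $-396$ and $-414.2$ respectively. Each exceeds $S(F)$. From now on $\ell>0.48$, and

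$$S(L)\ge\sum_{\rm Voronoi}G-26.7.\tag{10}$$

Suppose next that $b_3\le0.85$. By (7) and the bounds on $G_*$,

$$p\ge220\xi-4.4\quad(0.48\le s\le0.85),\qquad p\ge-220\xi-1.6\quad(s\ge0.48).$$

For $s\le0.66$ both follow by completing the square. On $[0.66,0.72]$, $[0.72,0.80]$ and $[0.80,0.85]$ we have $p\ge35.1$, $52.4$ and $62.9$, while $220\xi-4.4\le33$, $50.6$ and $61.6$.

Apply the first inequality to the $b_k$ and the second to the $a_i$. By (8), the seven values of $p$ add up to at least $220q-13.2-6.4=101.4$. Then (10) gives $S(L)>6G(q)+5>S(F)$.

We are left with $b_3>0.85$. Let $\xi_1,\dots,\xi_6$ belong to the other six Voronoi pairs, and put $X^2=\sum\xi_i^2$. If their values of $p$ add up to more than $32.6$, then (10) gives $S(L)>6G(q)+2.2>S(F)$. Otherwise all six have $s<0.66$. Then (7) gives $2900X^2-13X\le32.6$, so $X<0.1085$.

In this last case $L$ is a moderately strained copy of $F$. Relabel so that $b_3=|v_0+v_2|^2$, and put $\eta=\sqrt{q/2}$. Let $A$ be the linear map that takes the generators

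$$\eta(1,1,0),\quad\eta(-1,0,1),\quad\eta(1,-1,0),\quad\eta(-1,0,-1)$$

of $F$ to $v_0,v_1,v_2,v_3$. Put $\delta=A^TA-I$. The squared length of $y\in F$ changes by $y\cdot\delta y$. The six $\xi_i$ belong to the first shell of $F$ and equal $\eta^2(\delta_{ii}+\delta_{jj}\pm2\delta_{ij})$. Hence

$$\sum\xi_i=2q\,{\rm tr}\,\delta,\qquad {\rm tr}\,\delta^2\le2X^2/q^2<0.28^2 .$$

Cubic symmetry gives $\sum yy^T=\frac13N_kkq\,I$ on shell $k$. With the Cauchy–Schwarz inequality this yields

$$\sum_{{\rm shell}\ k}y\cdot\delta y=\frac{N_kk}{6}\sum\xi_i,\qquad \sum_{{\rm shell}\ k}(y\cdot\delta y)^2\le\frac23N_kk^2X^2.\tag{11}$$

In $L$, the pairs of shell $k$ have $s\ge0.72\,kq$. Those of shell 2 even have $s>0.85$, since they lie in the class of $v_0+v_2$ modulo $2L$. The shells $k\ge7$ thus have $r>1.38$. They contribute at least $-0.01$ to $S(L)$ and at most $0$ to $S(F)$.

On shells 2 to 6 we have

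$$G(s)\ge G(kq)+G'(kq)(s-kq)-\kappa_k(s-kq)^2,\qquad\kappa_2=118,\quad\kappa_3=\dots=\kappa_6=2.7 .$$

To see this, note that $w$ is convex and that $u$ costs at most $1.875$ by (2). The first-order Taylor remainder of $\Phi$, divided by $(s-kq)^2$, decreases with $s$. For $k=2$ it is at most $[\Phi(0.85)-4\Phi(1.1)]/0.25^2<116$. For $k\ge3$ it is at most $\Phi(1.188)/0.462^2<0.75$.

By (11), the quadratic terms of these shells cost at most $\frac23(12\cdot118+648\cdot2.7)X^2<2111X^2$. Using (7) on the first shell, we obtain

$$S(L)-S(F)\ge\Gamma\sum\xi_i+789X^2-0.01,\qquad \Gamma=\frac16\sum_{k=1}^6N_kk\,G'(kq).$$

Table I gives $|\Gamma|<2$, and $|\sum\xi_i|\le\sqrt6\,X$. So the right-hand side exceeds $-0.02$. This proves (5), and with it (B).

Several earlier works are close to this one. Abraham and Probert [9] reported three further zero-temperature phases of this potential from a genetic-algorithm search. Pártay et al. [10] found numerically that stackings alternate for truncated Lennard-Jones potentials as neighbour shells cross the cutoff. Bétermin [11] used the Gaussian optimality of the triangular lattice to treat planar potentials that are not completely monotone, and the splitting $f=G+\Phi$ is in that spirit. Luo and Wei [12] determined the optimal three-dimensional lattices for the Lennard-Jones potential. I know of no earlier report that hcp overtakes fcc for the Dzugutov potential.

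Equation (3) explains why the effect is absent at moderate pressure. At $d=1.1$ the extra hcp shell lies on the barrier, while the third fcc shell is almost out of range, and $\Delta=0.19$ in agreement with [4]. Compression then pushes the third fcc shell onto the barrier, and $\Delta=-0.58$ at $d=1$. Later shells reverse the order twice more: $\Delta=0.82$ at $q=0.75$ and $\Delta=-0.88$ at $q=0.55$.

The results do not identify hcp as the absolute minimum, since another structure could be lower still. Nor do they test the bcc ground state at low pressure, for which the evidence remains numerical. They do show that fcc is not the ground state throughout the high-pressure region, and that at some pressures the ground state is not a Bravais lattice at all.

**Table I.** Values used in the proof of (B), with $q=0.55$. Entries are correct to one unit in the last digit.

| $s$ | $w$ | $u$ | $\Phi$ |
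|---|---|---|---|
| 0.34 | 13863 | −2.12 | 4101 |
| 0.42 | 2443.3 | −1.99 | 1570.4 |
| 0.46 | 1153.5 | −1.93 | 971.7 |
| 0.48 | 811.28 | −1.90 | 764.40 |
| 0.55 | 262.210 | −1.789 | 330 |
| 0.66 | 57.13 | −1.625 | 88.15 |
| 0.72 | 27.45 | −1.538 | 42.91 |
| 0.80 | 11.234 | −1.424 | 16.430 |
| 0.85 | 6.694 | −1.353 | 9.017 |
| 0.92 | 3.389 | −1.255 | 3.893 |
| 0.96 | 2.345 | −1.199 | 2.409 |
| 1.10 | 0.711 | −1.006 | 0.449 |

| $s/q$ | $f$ | $G'$ |
|---|---|---|
| 1 | 260.42 | −5.19 |
| 2 | −0.2949 | 1.03 |
| 8/3 | −0.4683 | |
| 3 | −0.2741 | 1.12 |
| 11/3 | 0.1172 | |
| 4 | 0.2759 | 0.76 |
| 5 | 0.4496 | −0.20 |
| 17/3 | 0.2724 | |
| 6 | 0.1436 | −0.70 |
| 19/3 | 0.0327 | |
| 20/3 | 0.0000 | |

---

[1] J. Roth, arXiv:cond-mat/9706119 (1997).

[2] M. Dzugutov, Phys. Rev. Lett. **70**, 2924 (1993).

[3] M. Dzugutov, Phys. Rev. A **46**, R2984 (1992).

[4] J. Roth and A. R. Denton, Phys. Rev. E **61**, 6845 (2000); arXiv:cond-mat/0003159.

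[5] S. Luo and J. Wei, *On Sarnak–Strömbergsson conjecture*, preprint, arXiv:2609.17356 (2026).

[6] J. P. K. Doye, D. J. Wales and S. I. Simdyankin, arXiv:cond-mat/0011018 (2000).

[7] P. Sarnak and A. Strömbergsson, Invent. Math. **165**, 115 (2006).

[8] J. H. Conway and N. J. A. Sloane, Proc. R. Soc. Lond. A **436**, 55 (1992).

[9] N. L. Abraham and M. I. J. Probert, Phys. Rev. B **77**, 134117 (2008).

[10] L. B. Pártay et al., *Polytypism in the ground state structure of the Lennard-Jonesium*, arXiv:1705.01751 (2017).

[11] L. Bétermin, SIAM J. Math. Anal. **48**, 3236 (2016).

[12] S. Luo and J. Wei, preprint, arXiv:2611.19696 (2026).
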